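\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\Ham}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\Lie}{\mathcal L}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\head}[1]{\par\vspace{1cm}{\bf #1}\par\nopagebreak\vspace{0.5cm}}
\newcommand{\case}[2]{\par\bigskip #1) {\bf #2}\par\nopagebreak\smallskip}
\newcommand{\stmt}[1]{\par\medskip\noindent{\bf #1.}\ }
\newcommand{\pf}{\par\smallskip\noindent{\it Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\par\medskip}

\title{Generalized de Sitter solutions without symmetry in multidimensional
cosmology with asymptotically static internal spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Einstein's equations with $\Lambda>0$ and a free massless scalar field are
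studied on $\mathbb R\times M_1\times K$ with no symmetry assumption. We
determine all solutions in which the external space $M_1$ expands at the de
Sitter rate while the compact internal space $K$ converges exponentially to a
static one. The limiting metric of $M_1$ is arbitrary. The solutions correspond
one-to-one to the amplitudes of the decaying Kaluza--Klein modes, which are
smooth fields subject only to two divergence equations on $M_1$. Fine tuning
survives only as a condition on the limit.
\end{abstract}

PACS numbers: 04.50.-h, 04.20.Ex, 04.20.Ha, 98.80.Jk

\head{1 INTRODUCTION}

De Sitter space-time is the basic model of accelerated expansion, and the
solutions that approach it are well understood. They are labelled by a metric
and one further tensor at future infinity. This was found for formal series
(Starobinsky (1983), Fefferman and Graham (2012)) and then proved for exact
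solutions (Friedrich (1986), Anderson (2005), Rodnianski and
Shlapentokh-Rothman (2018), Hintz (2023), Leimbacher (2026)). In these results
all spatial directions expand. In a multidimensional cosmological model the
extra dimensions have to stay small.

Zhuk (1995) obtained solutions of this kind for a product of Einstein spaces.
His external space is Ricci-flat, his scalar field is homogeneous, and his
internal spaces are exactly static, with radii fine tuned to $\Lambda$. Such
products are unstable (Contaldi, Kofman, and Peloso (2004), Fajman and
Kr\"oncke (2016)), and their linear spectrum is known (Hinterbichler, Levin, and
Zukowski (2013)). The nonlinear studies of them that we know assume symmetry.
Fajman and Kr\"oncke treat products of two Einstein spaces, and the related
Nariai solution has been studied in symmetry classes (Beyer (2009), Beyer,
Escobar, and Frauendiener (2017)). Nonlinear results that allow dependence on
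the internal coordinates concern $\Lambda=0$ and Ricci-flat internal spaces
(Andersson, Blue, Wyatt, and Yau (2020), Huneau, Stingo, and Wyatt (2023)), or
(Euclidean) anti-de Sitter backgrounds (Skenderis and Taylor (2006), Zhu (2018)).

In this paper we find all solutions of Zhuk's model that converge exponentially
to a de Sitter-like external space times a static internal space. The fields
may depend on all coordinates, the external space may have any curvature, and
at finite times the internal space need be neither static nor Einstein. The
difficulty is that expansion does not suppress internal derivatives. Infinitely
many oscillating modes therefore enter at one and the same order, and a power
series of Fefferman--Graham type is not available.

\head{2 THE MODEL}

Let $M_1$ and $K$ be closed connected manifolds of dimensions $d\ge3$ and
$q\ge2$, and put $N=M_1\times K$, $D=1+d+q$. The action on $\mathbb R\times N$ is
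\[
S=\frac12\int\sqrt{|g|}\,\{R[g]-\epsilon(\nabla\varphi)^2-2\Lambda\},
\qquad\Lambda>0,
\]
where $\epsilon=1$ for a real and $\epsilon=-1$ for an imaginary scalar field.
We use units in which $H^2=2\Lambda/[d(D-2)]=1$. The field equations are
\begin{equation}\label{field}
E:=\Ric(g)-d\,g-\epsilon\,\nabla\varphi\otimes\nabla\varphi=0,
\qquad \Box_g\varphi=0 .
\end{equation}
Fix any smooth Riemannian metric $\gamma$ and any smooth function $\varphi_0$
on $M_1$, and put
\begin{equation}\label{g0}
g_0=-dt^2+e^{2t}\gamma+g_K,\qquad \Ric(g_K)=d\,g_K .
\end{equation}
For $K=M_2\times\dots\times M_n$ and $g_K=\sum_k a_{(0)k}^2g_{(k)}$ with
$\Ric(g_{(k)})=\lambda_kg_{(k)}$, the last equation is Zhuk's fine tuning
$\lambda_k/a_{(0)k}^2=2\Lambda/(D-2)$. Here it is imposed only on the limit
$t\to\infty$, where the internal components of (\ref{field}) force it.

\case{a}{The class of solutions.}

Points of $N$ are $(x,y)$. Indices $i,j$ refer to $M_1$, indices $a,b$ to $K$,
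and $A,B$ to $N$. A prime is $\partial_t$. Tensors are described by their
components in a $g_0$-orthonormal frame, regarded as $t$-dependent sections of
fixed bundles over $N$. Every field is defined for sufficiently large $t$, and
fields that agree for large $t$ are identified.

Let $X^s$ be the space of smooth fields whose components, with all their
derivatives in $t,x,y$, are $O(e^{-\sigma t})$ for every $\sigma<s$. Put
$X^{s+}=\bigcup_{s'>s}X^{s'}$ and $X^\infty=\bigcap_sX^s$. If $w_k\in X^{s_k}$
and $s_k$ increases to $\infty$, we can cut off each $w_k$ at a sufficiently
late time and add. The resulting \emph{asymptotic sum} differs from
$w_1+\dots+w_k$ by an element of $X^{s_{k+1}}$.

We write $g=g_0+h$, $\varphi=\varphi_0+\phi$ and $u=(h,\phi)$. A
\emph{generalized de Sitter solution} is a solution of (\ref{field}) with
$u\in X^{0+}$. We call $u$ \emph{synchronous} if $h(\partial_t,\cdot)=0$. A
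vector field $\xi=(\xi_0,\xi_i,\xi_a)\in X^{0+}$ defines, for large $t$, the
diffeomorphism
\[
\Phi_\xi(t,x,y)=\bigl(t+\xi_0,\ \exp^\gamma_x(e^{-t}\xi_i),\
\exp^{g_K}_y(\xi_a)\bigr).
\]
These maps form a group. Solutions related by one of them are called
\emph{equivalent}.

Put $\E(u)=(E,-\Box_g\varphi)$ and
$(D_0,D_i,D_a)=(\partial_t,e^{-t}\nabla^\gamma_i,\nabla^K_a)$. Call a function
of $(t,x,y)$ and of further small arguments \emph{regular} if it is bounded
with all its derivatives. Then $\E(u)$ is a regular function of $u$, $D_\mu u$
and $D_\mu D_\nu u$, and $\E(0)\in X^2$. The linearization of $\E$ at $u=0$ is
an operator $L$ plus terms carrying a factor $e^{-t}$. Here $L$ is the
linearization about Zhuk's exact solution ($\gamma$ flat, $\varphi_0$ constant)
on fields independent of $x$. It acts in $(t,y)$, with $x$ as a parameter. By
Taylor's formula, for $0<\delta<1$ and $s\ge\delta$,
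\begin{equation}\label{taylor}
u\in X^\delta,\ w\in X^s\quad\Longrightarrow\quad
\E(u+w)-\E(u)-Lw\in X^{s+\delta}.
\end{equation}

For $f=(f_{\mu\nu},f_\phi)$ put $S=f_{\mu\nu}-\frac12(\tr_{g_0}f)g_0$ and
$\Ham(f)=S_{00}=\frac12(f_{00}+f^A_A)$. The divergence of $S$, with
$x$-derivatives omitted, has components
\begin{equation}\label{B}
\begin{aligned}
(\B f)_0&=-(\partial_t+d)S_{00}+\nabla^aS_{0a}-S^i_i,\\
(\B f)_i&=-(\partial_t+d+1)S_{0i}+\nabla^bS_{ib},\\
(\B f)_a&=-(\partial_t+d)S_{0a}+\nabla^bS_{ab}.
\end{aligned}
\end{equation}
The Bianchi identity
$\dv_g(E-\frac12(\tr_gE)g)=-\epsilon\,\Box_g\varphi\,\nabla\varphi$ gives
$\B L=0$ and
\begin{equation}\label{bianchi}
u\in X^\delta,\ \E(u)\in X^s\quad\Longrightarrow\quad\B\E(u)\in X^{s+\delta}.
\end{equation}
Let $j_1f$ be the $L^2(K)$-projection of $f_{0a}$ on the Killing fields of $K$,
and let $j_2f$ be the mean of $f_{0i}$ over $K$. By (\ref{B}),
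\begin{equation}\label{j}
\B f\in X^s\quad\Longrightarrow\quad
(\partial_t+d)j_1f\in X^s,\quad(\partial_t+d+1)j_2f\in X^s .
\end{equation}

\case{b}{The linearized equations.}

For $g=-dt^2+G(t)$ put $W=\frac12G^{-1}G'$ and $\theta=\tr W$. In coordinates,
with $\nabla$ the connection of $G$,
\begin{align*}
E^A_B&=(W^A_B)'+\theta W^A_B+\Ric(G)^A_B-d\,\delta^A_B
-\epsilon\nabla^A\varphi\nabla_B\varphi,\\
E_{0A}&=\nabla_BW^B_A-\nabla_A\theta-\epsilon\varphi'\nabla_A\varphi,\\
2\Ham&=R[G]+\theta^2-\tr W^2-2\Lambda-\epsilon(\varphi'^2+|\nabla\varphi|^2).
\end{align*}
At $u=0$ the operator $W$ is the projection $\Pi$ on $TM_1$. In frame
components its variation is $\delta W=\frac12(h'+\Pi h-h\Pi)$, and
\begin{equation}\label{mom}
\delta E_{0A}=D_B\delta W^B_A+\tfrac12\Pi^B_AD_B\tr h
-\tfrac12\Pi^{BC}D_Ah_{BC}-D_A\tr\delta W-\epsilon\phi'D_A\varphi_0 .
\end{equation}

From now on $\nabla$, $\dv$ and $\Delta=\nabla^a\nabla_a$ refer to $K$ unless
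marked otherwise. The Hodge and Lichnerowicz Laplacians $\Delta_H$, $\Delta_L$
have leading part $-\Delta$. We use three standard facts (Besse (1987)).
\begin{itemize}
\item The nonzero eigenvalues of $-\Delta$ are at least $qd/(q-1)$.
\item On divergence-free one-forms, the kernel of $\Delta_H-2d$ consists of the
Killing fields.
\item Every symmetric tensor on $K$ is uniquely $P+2\zeta g_K+\Lie_vg_K$, where
$P$ is transverse and traceless, $v$ is orthogonal to the Killing fields, and
$\zeta$ is orthogonal to $\ker((q-1)\Delta+qd)$.
\end{itemize}
Accordingly we decompose a synchronous $w=(h,\phi)$ as
\begin{gather*}
h_{ij}=2\psi\gamma_{ij}+\chi_{ij},\qquad h_{ia}=C_{ia}+\nabla_ac_i,\\
h_{ab}=P+2\zeta g_K+\Lie_vg_K,\qquad v=v^\perp+\nabla\beta .
\end{gather*}
Here $\chi$ is traceless, $C$ and $v^\perp$ are divergence-free on $K$, and
$c_i$, $\beta$ have mean zero. These decompositions preserve each $X^s$.

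The variation of $\Ric(G)$, with $x$-derivatives omitted, is the following.
The field $\psi$ contributes $-\Delta\psi\,\gamma_{ij}$ and
$-d\,\nabla_a\nabla_b\psi$, and $\zeta$ contributes
$-(q-2)\nabla_a\nabla_b\zeta-\Delta\zeta\,g_K$. The fields $\chi$, $C$, $P$
contribute $-\frac12\Delta\chi$, $\frac12\Delta_HC$, $\frac12\Delta_LP$ to the
mixed $ij$, the covariant $ia$ and the covariant $ab$ components. The fields
$v$ and $c$ are infinitesimal diffeomorphisms of $N$. Put
$\D=\partial_t^2+d\,\partial_t$ and $\Psi=\psi-\beta'$. Then $f=Lw$ has the
components
\begin{align}
f_\phi&=(\D-\Delta)\phi,\label{l1}\\
\text{traceless part of }f_{ij}&=\tfrac12(\D-\Delta)\chi,\label{l2}\\
\text{divergence-free part of }f_{ia}&=\tfrac12(\D+\Delta_H-d-1)C,\label{l3}\\
f_{ab}&=\tfrac12(\D+\Delta_L-2d)P+(\D-\Delta-2d)\zeta\;g_K\notag\\
&\quad+\tfrac12\Lie_{\D v-\nabla((q-2)\zeta+d\psi)}\,g_K,\label{l4}\\
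f_{0i}&=\tfrac12\Delta(c_i'-c_i),\label{l5}\\
f_{0a}&=-\tfrac12(\Delta_H-2d)(v^\perp)'
-\nabla\bigl[d\Psi+d\psi'+(q-1)\zeta'\bigr],\label{l6}\\
\Ham(f)&=-d\,\Delta\Psi-((q-1)\Delta+qd)\zeta+d(d-1)\psi'+dq\,\zeta'.\label{l7}
\end{align}
In particular $j_1L=j_2L=0$. The remaining components will be controlled by
the Bianchi identity.

\case{c}{The modes.}

Call $U=(\phi,\chi,C,P,\zeta)$ the \emph{master fields} of $w$. By
(\ref{l1})--(\ref{l4}) they obey equations $(\D+\M)U=F$, with the mass operator
\[
\M=\operatorname{diag}(-\Delta,\ -\Delta,\ \Delta_H-d-1,\ \Delta_L-2d,\
-\Delta-2d).
\]
It is self-adjoint with discrete spectrum bounded below. An eigenvalue
$m^2<d^2/4$ gives two solutions $e^{-st}$ of $(\D+m^2)U=0$, where
$s(d-s)=m^2$. The eigenvalues $m^2\ge d^2/4$ give solutions
$e^{-td/2}e^{\pm i\omega t}$, or $e^{-td/2}(1,t)$ if $\omega=0$. We call these
numbers $s$, together with $d/2$, the \emph{rates}. There are finitely many.

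Let $\N_s$ be the space of smooth solutions of $(\D+\M)U=0$ composed of modes
of rate $s$, with arbitrary smooth dependence on $x$. Put $\N_s=0$ if $s$ is
not a rate. For $s\neq d/2$, the space $\N_s$ is the space of sections of a
vector bundle of finite rank over $M_1$. The space $\N_{d/2}$ contains the
whole heavy Kaluza--Klein tower and consists of fields on $M_1\times K$. Three
components play a special role:
\begin{equation}\label{special}
C=e^{-(d-1)t}\mathcal A\ \text{ in }\N_{d-1},\qquad
\chi=e^{-td}\,T,\quad\phi=e^{-td}\,\nu\ \text{ in }\N_d .
\end{equation}
Here $\mathcal A$ is a one-form on $M_1$ with values in the Killing fields of
$K$, $T$ is a traceless symmetric tensor on $M_1$, and $\nu$ is a function on
$M_1$.

\stmt{Lemma 1} {\it For $F\in X^s$ the equation $(\D+\M)U=F$ has a solution in
$X^s$. Every solution with $F=0$ is a finite sum of elements $U_r\in\N_r$, and
it lies in $X^s$ if and only if $U_r=0$ for all $r<s$.}

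\pf On each of the finitely many eigenspaces with $m^2\le d^2/4$ the operator is
a product of two factors $\partial_t+r$. Invert each factor by integrating from
infinity if $s>r$, and from a fixed time if $s\le r$. On the complement put
$U=e^{-td/2}V$ and $\omega=(\M-d^2/4)^{1/2}$, so that $V''+\omega^2V=e^{td/2}F$.
The operators $\cos\omega t$ and $\omega^{-1}\sin\omega t$ are bounded on every
Sobolev space of $K$, uniformly in $t$. Use Duhamel's formula, from infinity if
$s>d/2$ and from a fixed time otherwise. Derivatives in $x$ commute with these
operations, and derivatives in $t$ are estimated from the equation. The last
claim follows by projecting on eigenvectors of $\M$. \qed

\stmt{Lemma 2} {\it Let $0<s<s'$, and let $Y$ be $X^{s'}$ or $\{0\}$.

(a) If $f\in X^s$ and $\B f$, $j_1f$, $j_2f\in Y$, then $Lw-f\in Y$ for some
synchronous $w\in X^s$.

(b) For $U\in\N_s$ there is a unique synchronous $w[U]\in X^s$ with master
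fields $U$ and $Lw[U]=0$. It is linear in $U$ over $C^\infty(M_1)$.

(c) If $w\in X^s$ is synchronous and $Lw\in X^{s'}$, then
$w-\sum_{s\le r<s'}w[U_r]\in X^{s'}$ for unique $U_r\in\N_r$.}

\pf (a) Use Lemma 1 to choose master fields in $X^s$ that match
(\ref{l1})--(\ref{l3}) and the $P$ and $\zeta$ parts of (\ref{l4}). Since $s>0$,
the operators $\partial_t$ and $\partial_t-1$ are bijections of $X^s$. So
(\ref{l5}), with $f_{0i}-j_2f$ on the left, determines $c$. The
divergence-free part of (\ref{l6}), with $j_1f$ subtracted, determines
$v^\perp$. The mean of (\ref{l7}) determines the mean of $\psi$.

Let $\nabla F$ be the gradient part of $f_{0a}$, with $F$ of mean zero. For the
mean-zero parts of the fields we require $d\Psi+d\psi'+(q-1)\zeta'=-F$.
Eliminating $\psi'$ turns (\ref{l7}) into
\[
d(-\Delta-d+1)\Psi=\Ham(f)+((q-1)\Delta+qd)\zeta-(d+q-1)\zeta'+(d-1)F .
\]
The operator on the left is invertible because $qd/(q-1)>d-1$. This determines
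$\Psi$, then $\psi$, and then $\beta$ from $\beta'=\psi-\Psi$.

Consider the remainder $R=Lw-f$, and write $\equiv$ for equality modulo $Y$. By
construction $R_\phi=0$, $\Ham(R)=0$ and $R_{0A}\equiv0$. Moreover
$R_{ij}=\rho\gamma_{ij}$, $R_{ia}$ is a gradient on $K$, and
$R_{ab}=\Lie_zg_K$ with $z$ orthogonal to the Killing fields. Hence
$\frac12\tr_{g_0}R=d\rho+2\dv z$.

We also have $\B R\equiv0$. The first line of (\ref{B}) gives
$\rho\equiv d\rho+2\dv z$. The second gives $\nabla^aR_{ia}\equiv0$, so
$R_{ia}\equiv0$. The third now reads
\[
\dv\Bigl(\Lie_zg_K+\frac{2}{d-1}(\dv z)\,g_K\Bigr)\equiv0 .
\]
This operator is elliptic and self-adjoint. Pairing with $z$ shows that its
kernel consists of the Killing fields. So $z\equiv0$, $\rho\equiv0$, and
$R_{00}=-R^A_A\equiv0$.

(b) Run the same construction with $f=0$, $Y=\{0\}$ and the given master
fields. Each later step has a unique decaying solution.

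(c) By (a) with $Y=\{0\}$ there is $w_1\in X^{s'}$ with $Lw_1=Lw$. The element
$w-w_1$ of the kernel of $L$ is determined by its master fields. Apply Lemma 1
to them. \qed

\head{3 GENERALIZED DE SITTER SOLUTIONS}

\noindent{\bf Theorem.} {\it Let $\gamma$, $\varphi_0$ and $g_K$ be as in
Section 2.

(i) Every generalized de Sitter solution is equivalent to exactly one
synchronous solution. It is future causally geodesically complete.

(ii) The synchronous solutions are in one-to-one correspondence with the
collections $(U_s)_{s>0}$, $U_s\in\N_s$, that satisfy two equations on $M_1$:
\begin{align}
\dv_\gamma\mathcal A+\ell_1(U_s:\ d-1\le s<d)&=\rho_1,\label{c1}\\
\dv_\gamma T+\ell_2(U_s:\ d\le s<d+1)&=\rho_2.\label{c2}
\end{align}
The maps $\ell_1,\ell_2$ are linear and contain no derivatives. The map
$\ell_1$ and the source $\rho_1$ are determined by the $U_s$ with $s<d-1$. Once
(\ref{c1}) holds, $\ell_2$ and $\rho_2$ are determined by the $U_s$ with $s<d$.
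If the data of two solutions $u,\tilde u$ agree at all rates below $s$, then
\begin{equation}\label{diff}
\tilde u-u-w[\tilde U_s-U_s]\in X^{s+}.
\end{equation}

(iii) Equations (\ref{c1}) and (\ref{c2}) can be solved for $\mathcal A$ and $T$
under finitely many integral conditions. If $U_s=0$ for $s\le1$, then
$\ell_1=0$ and $\ell_2=-2\epsilon\nu\nabla^\gamma\varphi_0$. If moreover $K$ has
no Killing fields and $\gamma$ has no conformal Killing fields, there are no
conditions. In that case the transverse traceless part of $T$ and all the other
data of rate greater than $1$ are arbitrary.}

\medskip
No smallness of the data is required. As in the Fefferman--Graham expansion,
$U_s$ is measured from a reference field that contains the terms forced by the
slower modes. The correspondence depends on the choice of these references, and
we make that choice in c) and d). In a) all perturbations are synchronous.

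\case{a}{Approximate solutions.}

\noindent{\bf Lemma 3.} {\it Let $u\in X^{0+}$, $\E(u)\in X^s$ and
$0<s<s'\le\infty$.

(a) If $[s,s')$ contains neither $d$ nor $d+1$, then $\E(u+w)\in X^{s'}$ for
some $w\in X^s$.

(b) If $s=d$, the limit $J_1(u)=\lim e^{td}j_1\E(u)$ exists, is smooth, and does
not change when an element of $X^s$ is added to $u$. There is $w\in X^s$ with
$\E(u+w)\in X^{s+}$ if and only if $J_1(u)=0$. The same holds for $s=d+1$ and
$J_2(u)=\lim e^{(d+1)t}j_2\E(u)$.

(c) Let $\tilde u-u\in X^s$. If $\E(u),\E(\tilde u)\in X^{s'}$ and $[s,s')$
contains no rate, then $\tilde u-u\in X^{s'}$. If $\E(u)\in X^{s+}$, then
$\E(\tilde u)\in X^{s+}$ if and only if $\tilde u-u-w[U]\in X^{s+}$ for some
$U\in\N_s$, which is then unique.}

\pf Fix $0<\delta<\min(1,s)$ with $u\in X^\delta$. Put $f=\E(u)$ and
$s''=\min(s+\delta,s')$. By (\ref{bianchi}) and (\ref{j}), $\B f\in X^{s''}$ and
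\[
j_1f-e^{-td}J_1(x)\in X^{s''},\qquad j_2f-e^{-(d+1)t}J_2(x)\in X^{s''}
\]
for some smooth $J_1,J_2$. If $d\ge s''$, the term with $J_1$ lies in $X^{s''}$.
If $d<s$, it vanishes because $f\in X^s$. The same applies to $J_2$ and $d+1$.

In case (a), Lemma 2(a) therefore gives $w\in X^s$ with $Lw+f\in X^{s''}$, and
$\E(u+w)\in X^{s''}$ by (\ref{taylor}). Repeat with the same $\delta$, and take
an asymptotic sum if $s'=\infty$.

In case (b), take $s'=s+\delta$. The same step works if the relevant limit
vanishes. The limit is unchanged by $w\in X^s$ because of (\ref{taylor}) and
$j_1L=j_2L=0$, so its vanishing is also necessary.

In case (c), (\ref{taylor}) gives
$L(\tilde u-u)-\E(\tilde u)+\E(u)\in X^{s+\delta}$. Apply Lemma 2(b) and (c),
repeatedly for the first claim. \qed

\case{b}{Exact solutions.}

To pass from approximate to exact solutions we solve backwards from infinity in
a wave map gauge. This method is taken from Hintz (2023), who treats the case
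without an internal space.

\stmt{Lemma 4} {\it Consider a symmetric hyperbolic system
$A^0\mathsf v'+A^B\nabla^N_B\mathsf v=F$ on $N$. Suppose that $A^0,A^B,F$ are
regular functions of $(t,x,y,\mathsf v)$, that $A^0$ is uniformly positive, and
that $F|_{\mathsf v=0}\in X^\infty$. Then there is exactly one solution in
$X^\infty$. The same holds for systems
\[
g^{00}\mathsf v''+2g^{0A}D_A\mathsf v'+g^{AB}D_AD_B\mathsf v
=F(t,x,y,\mathsf v,D_\mu\mathsf v)
\]
with $g^{\mu\nu}(t,x,y,\mathsf v)$ regular and close to $g_0^{\mu\nu}$, and for
systems $\mathsf v''=F(t,x,y,\mathsf v,\mathsf v')$.}

\pf Let $\mathsf E_k$ be the $H^k(N)$ energy, $k>\frac12\dim N+1$. While
$\|\mathsf v\|_{C^1}$ stays below a fixed small constant, the standard energy
inequality (Taylor (2011), Chapter 16) reads
\[
|\mathsf E_k'|\le C_k\bigl(\mathsf E_k+\|F|_{\mathsf v=0}\|^2_{H^k}\bigr),
\]
and the solution continues smoothly. The constant $C_k$ is independent of $t$
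because the coefficients are regular. Solve backwards with zero data at $t=t_1$.
Gronwall's inequality gives
\[
\mathsf E_k(t)\le C_k\int_t^\infty e^{C_k(\tau-t)}
\|F|_{\mathsf v=0}(\tau)\|^2_{H^k}\,d\tau\le C_{k,p}\,e^{-pt}
\]
for every $p$. For one fixed $k$ this keeps $\|\mathsf v\|_{C^1}$ small on
$[t_0,t_1]$, with $t_0$ independent of $t_1$. The estimates then hold on
$[t_0,t_1]$ for all $k$, and a subsequence converges as $t_1\to\infty$ to a
solution in $X^\infty$. The difference of two such solutions satisfies
$\mathsf E_0(t)\le e^{C(t_1-t)}\mathsf E_0(t_1)$, which tends to zero as
$t_1\to\infty$.

For a wave system introduce $\mathsf w_\mu=D_\mu\mathsf v$ and add the equations
$\mathsf v'=\mathsf w_0$ and
$g^{AB}(\mathsf w_B'-D_B\mathsf w_0+\Pi^C_B\mathsf w_C)=0$. The resulting system
is symmetric hyperbolic with $A^0=\operatorname{diag}(1,-g^{00},g^{AB})$. The
defect $\mathsf w_A-D_A\mathsf v$ is annihilated by $\partial_t+\Pi$ and lies in
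$X^\infty$, so it vanishes. The last case is immediate. \qed

The geometric equations below have regular coefficients for the following
reason. Give the $x$-indices weight $n=1$ and all other indices weight $n=0$.
For a metric in $g_0+X^{0+}$, the coordinate Christoffel symbols
$\Gamma^\lambda_{\mu\nu}$ are $e^{(n_\mu+n_\nu-n_\lambda)t}$ times regular
functions. These factors cancel on passing to frame components.

\stmt{Lemma 5} {\it For $g=g_0+h$ with $h\in X^{0+}$ there is exactly one
$\xi\in X^{0+}$ such that $\Phi_\xi^*g$ is synchronous. If
$h(\partial_t,\cdot)\in X^\infty$, then $\xi\in X^\infty$.}

\pf For $h,\xi\in X^\delta$ and $\eta\in X^s$, $s\ge\delta$, Taylor's formula
gives
\[
\Phi_{\xi+\eta}^*g-\Phi_\xi^*g-\Lie_\eta g_0\in X^{s+\delta}.
\]
Modulo $X^{s+1}$, the components of $(\Lie_\eta g_0)(\partial_t,\cdot)$ are
$(-2\eta_0',\ \eta_i'-\eta_i,\ \eta_a'-\nabla_a\eta_0)$. This expression is a
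bijection of $X^s$. Iteration and asymptotic summation therefore reduce
existence to the case $h(\partial_t,\cdot)\in X^\infty$.

In that case the $t$-lines are geodesics up to an error in $X^\infty$. By Lemma
4 there is $\xi\in X^\infty$ for which the curves $t\mapsto\Phi_\xi(t,x,y)$ are
affinely parametrized geodesics. For the metric $\Phi_\xi^*g$, the coordinate
component $g_{00}$ is then independent of $t$, hence equal to $-1$. It follows
that the $g_{0A}$ are independent of $t$, hence zero.

Finally, suppose that $g$ and $\Phi_\xi^*g$ are both synchronous. The estimate
above shows that $\xi\in X^s$ implies $\xi\in X^{s+\delta}$, so
$\xi\in X^\infty$. Both $\xi$ and $0$ solve the geodesic equation, and Lemma 4
gives $\xi=0$. \qed

\stmt{Lemma 6} {\it If $\hat u\in X^{0+}$ is synchronous and
$\E(\hat u)\in X^\infty$, there is exactly one synchronous solution of
(\ref{field}) in $\hat u+X^\infty$.}

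\pf Let $\hat g$ be the metric of $\hat u$, and put
$\Upsilon_\mu=g_{\mu\lambda}g^{\alpha\beta}
(\Gamma[g]-\Gamma[\hat g])^\lambda_{\alpha\beta}$. The reduced equations
\begin{equation}\label{red}
E_{\mu\nu}-\nabla^g_{(\mu}\Upsilon_{\nu)}=0,\qquad\Box_g\varphi=0
\end{equation}
form a wave system for $u-\hat u$ of the type in Lemma 4. They have a solution
with $u-\hat u\in X^\infty$. The Bianchi identity gives
$\Box_g\Upsilon+\Ric(g)\cdot\Upsilon=0$. Since $\Upsilon\in X^\infty$, Lemma 4
gives $\Upsilon=0$. So (\ref{field}) holds, and Lemma 5 makes the solution
synchronous at the cost of a change in $X^\infty$.

Let $(g,\varphi)$ and $(\tilde g,\tilde\varphi)$ be two synchronous solutions
that differ by an element of $X^\infty$. By Lemma 4 there is $\xi\in X^\infty$
such that $\Phi_\xi$ is a wave map from $\tilde g$ to $g$. The push-forward of
$(\tilde g,\tilde\varphi)$ by $\Phi_\xi$ then solves (\ref{red}) with
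$\hat g=g$, and so does $(g,\varphi)$. By Lemma 4 they coincide. Lemma 5 now
gives $\xi=0$. \qed

Lemma 5 proves the first claim of (i). For a synchronous solution
$W\ge-Ce^{-\delta t}$, so along a future directed causal geodesic
$\ddot t\le Ce^{-\delta t}\dot t^2$. Thus $\dot t$ is bounded. Since $N$ is
compact, the geodesic is future complete.

\case{c}{The correspondence.}

Let $s_1<\dots<s_m$ be the positive rates together with $d-1$, $d$ and $d+1$.
Put $s_0=0$ and $u_0=0$. Suppose that the data up to $U_{s_{l-1}}$ have defined
$u_{l-1}$ with $\E(u_{l-1})\in X^{s_{l-1}+}$. Consider the synchronous fields
\[
u\in u_{l-1}+X^{s_{l-1}+}\quad\text{with}\quad\E(u)\in X^{s_l}.
\]
They exist by Lemma 3(a), and any two agree modulo $X^{s_l}$ by Lemma 3(c).
Hence for $s_l=d$ the value of $J_1$, and for $s_l=d+1$ the value of $J_2$,
depends only on the preceding data.

By Lemma 3(a) and (b), one of these fields has $\E(u)\in X^{s_l+}$, unless
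$s_l=d$ and $J_1\ne0$, or $s_l=d+1$ and $J_2\ne0$. Fix such a field $u_l^0$,
depending only on the preceding data. This is the reference. Put
\[
u_l=u_l^0+w[U_{s_l}].
\]
Then $\E(u_l)\in X^{s_l+}$ by Lemma 3(c), and the induction continues.

So any data with $J_1=J_2=0$ define $u_m$. Lemma 3(a) with $s'=\infty$ and Lemma
6 give a synchronous solution in $u_m+X^{s_m+}$. Two such solutions differ by an
element of $X^\infty$ by Lemma 3(c), and so they coincide by Lemma 6.

Conversely, let $u$ be a synchronous solution, and suppose that
$u\in u_{l-1}+X^{s_{l-1}+}$. This holds for $l=1$. Then $u$ is itself one of the
fields considered at step $l$, so any condition $J_1=0$ or $J_2=0$ at this step
is satisfied. By Lemma 3(c), $u\in u_l^0+w[U_{s_l}]+X^{s_l+}$ for a unique
$U_{s_l}$. Thus every solution arises from exactly one collection of data, and
(\ref{diff}) holds.

\case{d}{The two constraints.}

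It remains to bring $J_1=0$ and $J_2=0$ to the form (\ref{c1}), (\ref{c2}). Let
$(\sigma,j,J)$ be $(d-1,j_1,J_1)$ or $(d,j_2,J_2)$, and fix the data of rate
less than $\sigma$. By Lemma 3(a) we can choose the reference $u_*$ at rate
$\sigma$ so that $\E(u_*)\in X^{\sigma+1}$.

Let $L_*$ be the linearization of $\E$ at $u_*$ with all terms containing $D_i$
deleted. It is linear over $C^\infty(M_1)$. Let $L_1$ collect the terms with
exactly one $D_i$ in the linearization at $u=0$. Since $\sigma\ge2$, terms
quadratic in $w\in X^\sigma$ lie in $X^{(\sigma+1)+}$. Therefore
\begin{equation}\label{lin}
\E(u_*+w)-\E(u_*)-L_*w-L_1w\in X^{(\sigma+1)+},\qquad L_1w\in X^{\sigma+1}.
\end{equation}
In particular $\E(u_*+w)\in X^{\sigma+1}$ if and only if $L_*w\in X^{\sigma+1}$.

Let $\sigma\le s<\sigma+1$. Then $s>d/2$, so $\N_s$ is the space of sections of
a bundle of finite rank. Choose finitely many sections $e_\alpha$ and dual
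sections $e^\alpha$ with $U=\sum_\alpha e^\alpha(U)e_\alpha$ for all $U\in\N_s$.
By Lemma 3(c) and (a) there are $\hat w_\alpha\in w[e_\alpha]+X^{s+}$ with
$\E(u_*+\hat w_\alpha)\in X^{\sigma+1}$. Put
$\hat w[U]=\sum_\alpha e^\alpha(U)\hat w_\alpha$. Then
\[
\hat w[U]\in w[U]+X^{s+},\qquad L_*\hat w[U]\in X^{\sigma+1}.
\]
So for $\sigma\le s_l<\sigma+1$ we may, and do, take
$u_l^0=u_*+\sum_{\sigma\le s<s_l}\hat w[U_s]$ as the reference. By (\ref{lin}),
\begin{equation}\label{J}
J=J(u_*)+\lim e^{(\sigma+1)t}jL_1w[U_\sigma]
+\sum_{\sigma\le s<\sigma+1}\lim e^{(\sigma+1)t}jL_*\hat w[U_s].
\end{equation}

We compute the first limit from (\ref{mom}). For $\sigma=d-1$ the only term is
$\frac12D^i(h_{ia}'+h_{ia})$, with $h_{ia}=e^{-(d-1)t}\mathcal A_{ia}$. The limit
is $-\frac12(d-2)\dv_\gamma\mathcal A$.

For $\sigma=d$ the terms are $\frac12D^j\chi_{ij}'$ and $x$-gradients of $\psi$,
$h^a_a$ and their time derivatives. The constant mode of $\zeta$ has $m^2=-2d$,
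so it does not occur in $\N_d$. Hence $h^a_a$ has mean zero over $K$, and by
(\ref{l7}) so has $\psi$. The limit is $-\frac12d\,\dv_\gamma T$.

The remaining limits in (\ref{J}) exist for $U_s=e_\alpha$, because all other
terms converge in that case. So they exist for all $U_s$ and are linear over
$C^\infty(M_1)$. Dividing (\ref{J}) by $-\frac12(d-2)$ or $-\frac12d$ gives
(\ref{c1}) and (\ref{c2}). This proves (ii).

The operators acting on $\mathcal A$ and $T$ in these equations have surjective
principal symbols. On a closed manifold their ranges are therefore the
orthogonal complements of the finite-dimensional kernels of their adjoints
(Besse (1987), Appendix). This gives the integral conditions.

Suppose now that $U_s=0$ for $s\le1$. Since $\E(0)\in X^2$, we take the
references at these rates to be zero, and then $u_*\in X^{1+}$. Modulo
$X^{(\sigma+1)+}$, the linearization at $u_*$ acts on $X^\sigma$ like the
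linearization at $0$. The only further contribution to (\ref{J}) then comes from
the last term of (\ref{mom}). It adds $\epsilon d\,\nu\nabla^\gamma\varphi_0$ to
$J_2$. The constraints become
\begin{equation}\label{simple}
\dv_\gamma\mathcal A=\rho_1,\qquad
\dv_\gamma T=\rho_2+2\epsilon\nu\nabla^\gamma\varphi_0 .
\end{equation}
The first is solvable if and only if $\int_{M_1}\rho_1=0$, and it is empty if
$K$ has no Killing fields. The second is solvable if and only if its right-hand
side is orthogonal to the conformal Killing fields of $\gamma$. This proves
(iii) and completes the proof of the Theorem.

\case{e}{Special cases.}

{\it Zhuk's solutions.} Let $\gamma$ be Ricci-flat and $\varphi_0$ constant. Then
$u=0$ is his exponential solution. His solutions with a real or an imaginary
scalar field have an external scale factor $a_1$ with $a_1^d\propto\sinh(td)$ or
$\cosh(td)$, and $\varphi'\propto a_1^{-d}$. They lie in our class, and their
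leading datum is a constant $\nu$.

\smallskip
{\it Radii that are not fine tuned.} Let $K=M_2\times\dots\times M_n$. A
rescaling of the factors is parallel on $K$, so it has $m^2=-2d$. Its positive
rate is
\[
s_*=\tfrac12\bigl(d+\sqrt{d^2+8d}\bigr)>d+1,
\]
and it enters neither constraint. Take any generalized de Sitter solution in
synchronous form and any smooth functions $c_2,\dots,c_n$ on $M_1$. By
(\ref{diff}) there is an exact solution whose internal metric differs from the
given one by
\[
2e^{-s_*t}\sum_{k=2}^nc_k(x)\,a_{(0)k}^2\,g_{(k)}
\]
modulo $X^{s_*+}$. Starting from Zhuk's solution, we obtain radii
$a_{(0)k}(1+c_k(x)e^{-s_*t}+\dots)$ with $n-1$ arbitrary profiles.

\smallskip
{\it Spheres and tori.} Let $\Gamma$ be a finite group of pairs of isometries
of $(M_1,\gamma,\varphi_0)$ and $K$. The construction can be carried out within
the $\Gamma$-invariant fields, since its linear operators commute with $\Gamma$.
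Suppose that $\Gamma$ fixes no nonzero Killing field of $K$ and no nonzero
conformal Killing field of $\gamma$. Then the integral conditions for
(\ref{simple}) hold automatically. An example is a flat torus $M_1$ with the
reflection $x\mapsto-x$, and a product of round spheres $K$ with the coordinate
reflections. All invariant data of rate greater than $1$ can then be prescribed,
except for the divergences of $\mathcal A$ and $T$. They may contain infinitely
many spherical harmonics.

\head{4 CONCLUSION}

We have classified the solutions of the Einstein-scalar equations with
$\Lambda>0$ that converge exponentially to (\ref{g0}). The homogeneous solutions
of Zhuk (1995) belong to a family parametrized by free fields: an arbitrary
metric and scalar on the external space, and an amplitude for every decaying
Kaluza--Klein mode. The amplitudes obey only two equations. Equation (\ref{c1})
is the Gauss law for the isometries of the internal space, and (\ref{c2}) is the
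momentum constraint of the external space. To our knowledge this is the first
analogue of the theorems of Friedrich (1986) and Hintz (2023) for de Sitter space
times a compact internal space.

The Theorem is not a stability statement. The modes with $m^2=-2d$ have a second
rate $d-s_*<0$, which is the instability described by Contaldi, Kofman, and
Peloso (2004). What we have determined is the set of solutions that avoid this
instability and settle down exponentially. The solutions are constructed for
sufficiently late times, and we make no claim about their past. Convergence
slower than exponential, internal limits that vary with $x$, and the cases
$d=1,2$ are not treated.

\bigskip
\begin{list}{}{\itemsep=0pt\parsep=0pt
\labelsep=10pt\leftmargin=10pt\labelwidth=0pt}
\small
\item[Anderson, M.T.:] 2005, Ann. Henri Poincar\'e, {\bf 6}, 801.
\item[Andersson, L., Blue, P., Wyatt, Z., and Yau, S.-T.:] 2020,
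arXiv:2006.00824.
\item[Besse, A.L.:] 1987, Einstein Manifolds (Springer, Berlin).
\item[Beyer, F.:] 2009, Class. Quant. Grav., {\bf 26}, 235015 and 235016.
\item[Beyer, F., Escobar, L., and Frauendiener, J.:] 2017, arXiv:1702.02694.
\item[Contaldi, C.R., Kofman, L., and Peloso, M.:] 2004, arXiv:hep-th/0403270.
\item[Fajman, D., and Kr\"oncke, K.:] 2016, arXiv:1608.03575.
\item[Fefferman, C., and Graham, C.R.:] 2012, The Ambient Metric (Princeton
University Press, Princeton).
\item[Friedrich, H.:] 1986, J. Geom. Phys., {\bf 3}, 101.
\item[Hinterbichler, K., Levin, J., and Zukowski, C.:] 2013, arXiv:1310.6353.
\item[Hintz, P.:] 2023, arXiv:2311.02739.
\item[Huneau, C., Stingo, A., and Wyatt, Z.:] 2023, arXiv:2307.15267.
\item[Leimbacher, M.:] 2026, arXiv:2605.03481.
\item[Rodnianski, I., and Shlapentokh-Rothman, Y.:] 2018, Geom. Funct. Anal.,
{\bf 28}, 755.
\item[Skenderis, K., and Taylor, M.:] 2006, JHEP, {\bf 05}, 057.
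\item[Starobinsky, A.A.:] 1983, JETP Lett., {\bf 37}, 66.
\item[Taylor, M.E.:] 2011, Partial Differential Equations III, 2nd ed.
(Springer, New York).
\item[Zhu, X.:] 2018, Ann. Henri Poincar\'e, {\bf 19}, 2347.
\item[Zhuk, A.:] 1995, Astron. Nachr., {\bf 316}, 269.
\end{list}
\end{document}
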